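\documentclass[11pt]{amsart}

\usepackage{geometry}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Rr}{\mathbb{R}}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Vol}{\operatorname{Vol}^{\mathrm{loc}}}
\newcommand{\nvol}{\widehat{\operatorname{vol}}}
\newcommand{\mld}{\operatorname{mld}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\dist}{\operatorname{dist}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{A short proof of the ACC for local volumes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
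We give a short proof of the theorem of Han, Liu and Qi that local volumes of klt singularities with DCC coefficients satisfy the ACC. We reduce to the finite coefficient case, due to Xu and Zhuang, by computing the log discrepancy of one divisor on all small $\Qq$-factorializations.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

All varieties in this paper are defined over $\mathbb C$.

The local volume $\nvol(X\ni x,B)$ of a klt singularity was defined by C.~Li \cite{Li18}. It is the basic numerical invariant of local K-stability: every klt singularity degenerates to a K-semistable log Fano cone with the same local volume \cite{XZ22}. The following conjecture describes the values that it can take.

\begin{conj}\label{conj: acc}
For a positive integer $d$ and a set $\Gamma\subset[0,1]$, let $\Vol_{d,\Gamma}$ be the set of local volumes of $d$-dimensional klt germs $(X\ni x,B)$ such that the coefficients of $B$ lie in $\Gamma$.
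\begin{enumerate}
\item For finite $\Gamma$, the set $\Vol_{d,\Gamma}$ has no accumulation point other than $0$.
\item For $\Gamma$ satisfying the descending chain condition (DCC), the set $\Vol_{d,\Gamma}$ satisfies the ascending chain condition (ACC).
\end{enumerate}
\end{conj}

Part (1) is \cite[Question 6.12]{LLX20}, and part (2) was put forward in \cite[Conjecture 8.4]{HLS19} and \cite[Conjecture 1.1]{HLQ23}. Both are now theorems. Xu and Zhuang proved (1) in \cite{XZ24}, and Han, Liu and Qi then deduced (2) in \cite{HLQ24}. Our purpose is to give a much shorter deduction.

\begin{thm}[{\cite[Theorem 1.2]{HLQ24}}]\label{thm: main}
For every positive integer $d$ and every DCC set $\Gamma\subset[0,1]$, the set $\Vol_{d,\Gamma}$ satisfies the ACC. Thus both parts of Conjecture \ref{conj: acc} are true.
\end{thm}

Given a sequence of germs, one would like to replace the coefficients by their limits and apply part (1). There are two obstacles when the germs are not $\Qq$-factorial. The new log canonical divisor need not be $\Rr$-Cartier. Moreover, there is no evident bound for the number of components of the boundary, so the limits might form an infinite set.

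Two solutions are given in \cite{HLQ24}. The first proves the ACC for minimal log discrepancies (mlds) and for $a$-lc thresholds under a lower bound on the local volume, using \cite{HMX14,Nak16}. It then constructs compatible projections of $\Gamma$ onto finite sets, and concludes with complements. The second constructs $\delta$-plt blow-ups, applies the boundedness of Fano varieties \cite{Bir21} to the exceptional divisors, and studies N\'eron--Severi spaces in the resulting families. Both also use the effective base-point-free theorem.

Our proof needs none of these steps. Besides \cite{BCHM10}, it uses only the earlier results on local volumes stated in Section \ref{sec: prelim}, all of which are also used by both proofs in \cite{HLQ24}. Theorem \ref{thm: main} follows at once from the next statement, in which $\|\cdot\|$ is the largest absolute value of a coefficient.

\begin{thm}\label{thm: limit}
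Fix a positive integer $d$, positive real numbers $\epsilon,\gamma$, and a closed set $\Gamma\subset\{0\}\cup[\gamma,1]$ which contains $0$ and satisfies either the DCC or the ACC. Let $(X_i\ni x_i,B_i)$, $i\geq1$, be $d$-dimensional klt germs such that $B_i\in\Gamma$, all components of $B_i$ contain $x_i$, and $\nvol(X_i\ni x_i,B_i)\geq\epsilon$. After passing to a subsequence, there are a finite set $\Gamma_0\subset\Gamma$ and $\Rr$-divisors $\bar B_i\in\Gamma_0$ on $X_i$ such that
\begin{enumerate}
\item $\|\bar B_i-B_i\|\to0$,
\item $K_{X_i}+\bar B_i$ is $\Rr$-Cartier and $(X_i,\bar B_i)$ is klt near $x_i$, and
\item $\nvol(X_i\ni x_i,\bar B_i)/\nvol(X_i\ni x_i,B_i)\to1$.
\end{enumerate}
\end{thm}

Here is the idea. Write $B=\sum b_jB_j$, and fix one divisor $E$ over $X\ni x$ with bounded log discrepancy. Computing this log discrepancy on a small $\Qq$-factorialization $Y$ gives a relation
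\[
N\,a(E,X,B)+\sum_j n_j(Y)\,b_j\in\Zz,
\]
where $N$ is a fixed integer and the $n_j(Y)$ are non-negative integers with bounded sum. Letting $Y$ vary removes both obstacles. Every $b_j$ occurs in the relation for some $Y$, and this forces the limits of the coefficients into a finite set. The relations survive in the limit, so the log discrepancy of $E$ for the limit boundary does not depend on $Y$. By the negativity lemma, this means that the limit log canonical divisor is $\Rr$-Cartier.

The plan of reducing to finite coefficients, and the final comparison of volumes, are taken from \cite{HLQ24}. So is the use of two models on which a divisor and its negative are semi-ample; see \cite[Proposition 4.1]{HLQ24}, which follows \cite[Theorem 5.19]{HLL22}. What we add is the use of the above relation for a single $E$ on all the models at once, in place of a study of mlds and thresholds on them.

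\medskip

\noindent\textit{Applications.} Three more results of \cite{HLQ24} follow in a few lines each. None of them is used to prove Theorem \ref{thm: main}. In all three, $d$ is a positive integer and $\epsilon$ is a positive real number.

\begin{thm}[{\cite[Theorem 1.3]{HLQ24}}]\label{thm: mld}
Let $\Gamma\subset[0,1]$ be a DCC set. The mlds of the $d$-dimensional klt germs $(X\ni x,B)$ with $B\in\Gamma$ and $\nvol(X\ni x,B)\geq\epsilon$ form an ACC set.
\end{thm}

\begin{thm}[{\cite[Theorem 1.4]{HLQ24}}]\label{thm: inversion}
For every finite set $\Lambda\subset[0,1]$ there is $\tau=\tau(d,\epsilon,\Lambda)>0$ with the following property. If $(X\ni x,B)$ is a $d$-dimensional klt germ with $\nvol(X\ni x,B)\geq\epsilon$, and $\Delta\in\Lambda$ is an $\Rr$-divisor with $\Delta\geq B$ and $\|\Delta-B\|<\tau$, then $K_X+\Delta$ is $\Rr$-Cartier and $(X,\Delta)$ is klt near $x$.
\end{thm}

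\begin{thm}[{\cite[Section 7]{HLQ24}}]\label{thm: acc coefficients}
Let $\Gamma\subset[0,1]$ be an ACC set whose non-zero elements are bounded away from $0$. Then $\Vol_{d,\Gamma}\cap[\epsilon,+\infty)$ satisfies the DCC.
\end{thm}

\section{Preliminaries}\label{sec: prelim}

Our terminology for the minimal model program is that of \cite{KM98,BCHM10}.

\begin{defn}
A \emph{klt germ} $(X\ni x,B)$ consists of a normal quasi-projective variety $X$, a closed point $x\in X$, and an $\Rr$-divisor $B\geq0$ such that $K_X+B$ is $\Rr$-Cartier and $(X,B)$ is klt near $x$. We always shrink $X$ so that $(X,B)$ is a klt pair and every component of $B$ contains $x$. The notation $B\in\Gamma$ means that the non-zero coefficients of $B$ lie in $\Gamma$.

A prime divisor $E$ over $X$ is \emph{over $X\ni x$} if its center is $x$. We write $a(E,X,B)$ for its log discrepancy, and $\mld(X\ni x,B)$ for the minimum of these numbers. For an $\Rr$-Cartier $\Rr$-divisor $D$, we write $\mult_ED=\ord_E(D)$ for the coefficient of $E$ in the pullback of $D$.
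\end{defn}

\begin{defn}
Log discrepancies extend to real valuations $v$ of $\mathbb C(X)/\mathbb C$ with a center on $X$ \cite{JM12,BdFFU15}. We regard the center as a closed subvariety. By a \emph{valuation} we always mean one with $a(v,X,B)<+\infty$; this condition does not depend on $B$. The number $a(v,X,B)$ is unchanged by crepant pullback, it is non-negative if the pair is lc at some point of the center, and
\[
a(v,X,B+D)=a(v,X,B)-v(D)
\]
when $D$ is $\Rr$-Cartier. The \emph{local volume} of a $d$-dimensional klt germ is
\[
\nvol(X\ni x,B):=\inf_v\ a(v,X,B)^d\cdot\vol(v),
\]
where $v$ runs over the valuations with center $x$, and
\[
\vol(v):=\lim_{m\to\infty}\frac{d!}{m^d}\dim_{\mathbb C}\bigl(\mathcal O_{X,x}/\{h\mid v(h)\geq m\}\bigr).
\]
The local volume is positive \cite[Theorem 1.2]{Li18}. Since $\vol(v)$ does not involve $B$, enlarging $B$ cannot increase the local volume. (One may assign local volume $0$ to germs that are not klt; this has no effect on the ACC.)
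\end{defn}

\begin{defn}
A \emph{small $\Qq$-factorialization} of $X$ is a projective birational morphism $f\colon Y\to X$ which contracts no divisor, with $Y$ normal and $\Qq$-factorial. One exists whenever $(X,B)$ is klt \cite[Corollary 1.4.3]{BCHM10}. We denote the strict transform of an $\Rr$-divisor $D$ by $D_Y$. If $D$ is $\Rr$-Cartier, then $D_Y=f^*D$. In particular $K_Y+B_Y=f^*(K_X+B)$, so
\begin{equation}\label{eq: crepant}
a(v,X,B)=a(v,Y,B_Y)=a(v,Y,0)-v(B_Y).
\end{equation}
\end{defn}

The next two theorems contain everything else that we quote about local volumes.

\begin{thm}[{\cite[Theorem 1.2]{XZ24}}]\label{thm: finite}
If $\Gamma_0\subset[0,1]$ is a finite set of real numbers, then $\Vol_{d,\Gamma_0}$ has no positive accumulation point.
\end{thm}

\begin{thm}\label{thm: known}
Let $(X\ni x,B)$ be a $d$-dimensional klt germ such that $B$ is a $\Qq$-divisor and $\nvol(X\ni x,B)\geq\epsilon>0$.
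\begin{enumerate}
\item \textup{(\cite[Lemma 2.9]{LX19}, \cite[Lemma 2.10]{Zhu24})} If $f\colon Y\to X$ is a small $\Qq$-factorialization, then $\nvol(Y\ni y,B_Y)\geq\epsilon$ for all closed points $y\in f^{-1}(x)$.
\item \textup{(\cite[Corollary 1.4]{XZ21})} The Cartier index at $x$ of a $\Qq$-Cartier Weil divisor is at most $d^d/\nvol(X\ni x,B)$. In particular, $\nvol(X\ni x,B)\leq d^d$.
\item \textup{(\cite[Theorem 1.3]{Zhu24})} If $K_X$ is $\Qq$-Cartier, then $(X,(1+c\epsilon)B)$ is lc near $x$, where $c>0$ depends only on $d$.
\item \textup{(\cite[Theorem 1.3]{XZ24})} If $B=0$, then $a(E,X,0)\leq l$ for some prime divisor $E$ over $X\ni x$, where $l$ depends only on $d$ and $\epsilon$.
\end{enumerate}
\end{thm}

\section{Singularities with a lower bound on the local volume}

We first put Theorem \ref{thm: known} into the form that we need, and extend it to real coefficients. Similar consequences are drawn in \cite[Section 2]{HLQ24}.

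\begin{lem}\label{lem: constants}
Given $d$ and $\epsilon>0$, there is a positive integer $N=N(d,\epsilon)$ with the following property. Let $(X\ni x,B)$ be a $d$-dimensional klt germ with $\nvol(X\ni x,B)\geq\epsilon$, and let $f\colon Y\to X$ be any small $\Qq$-factorialization. Then
\begin{enumerate}
\item $ND$ is Cartier near $f^{-1}(x)$ for every Weil divisor $D$ on $Y$,
\item $v(B_Y)\leq N\,a(v,X,B)$ for every valuation $v$ whose center on $X$ contains $x$,
\item $a(E,X,B)\leq N$ for some prime divisor $E$ over $X\ni x$, and
\item $\nvol(X\ni x,B)\leq N$.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose first that $B$ is a $\Qq$-divisor. With $c,l$ as in Theorem \ref{thm: known}, let $N_0(d,\epsilon)$ be a multiple of $\lceil d^d/\epsilon\rceil!$ which is at least $\max\{(c\epsilon)^{-1},l,d^d\}$. We check that $N=N_0(d,\epsilon)$ works. By Theorem \ref{thm: known}(1),
\[
\nvol(Y\ni y,0)\geq\nvol(Y\ni y,B_Y)\geq\epsilon
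\]
for every closed point $y\in f^{-1}(x)$. Theorem \ref{thm: known}(2) now gives (1) and (4). By Theorem \ref{thm: known}(3), the pair $(Y,(1+c\epsilon)B_Y)$ is lc near $f^{-1}(x)$. If $v$ is as in (2), its center on $Y$ meets $f^{-1}(x)$, so $a(v,X,B)-c\epsilon\,v(B_Y)\geq0$. This gives (2). Theorem \ref{thm: known}(4), applied at one closed point $y\in f^{-1}(x)$, gives a divisor $E$ over $X\ni x$ with $a(E,X,B)\leq a(E,Y,0)\leq l$. This is (3).

Now let $B$ be arbitrary. The $\Rr$-divisors $B'$ supported in $\Supp B$ for which $K_X+B'$ is $\Rr$-Cartier form an affine space defined over $\Qq$. All points of this space close to $B$ are effective and define klt pairs. Choose a rational point $B'$ so close to $B$ that this applies to $B'$, $2B'-B$ and $2B-B'$. Then $B\leq2B'$, and for every valuation $v$,
\[
\tfrac12\,a(v,X,B)\leq a(v,X,B')\leq2\,a(v,X,B).
\]
In particular $\nvol(X\ni x,B')\geq2^{-d}\,\nvol(X\ni x,B)\geq2^{-d}\epsilon$. These inequalities and the rational case, applied to $B'$, show that $N=2^{d+1}N_0(d,2^{-d}\epsilon)$ works for $B$.
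\end{proof}

The following estimate is a two-sided form of \cite[Lemma 2.16]{HLQ23}.

\begin{lem}\label{lem: volume}
Let $(X\ni x,B)$ and $N$ be as in Lemma \ref{lem: constants}. Let $D$ be an $\Rr$-divisor which is $\Rr$-Cartier near $x$, such that $-\delta B\leq D\leq\delta B$ with $0\leq\delta<1/N$. Then $(X,B+D)$ is klt near $x$, and
\[
(1-N\delta)^d\leq\frac{\nvol(X\ni x,B+D)}{\nvol(X\ni x,B)}\leq(1+N\delta)^d.
\]
\end{lem}

\begin{proof}
We have $B+D\geq0$. For every valuation $v$ whose center contains $x$, Lemma \ref{lem: constants}(2) gives
\[
|a(v,X,B+D)-a(v,X,B)|=|v(D_Y)|\leq\delta\,v(B_Y)\leq N\delta\,a(v,X,B).
\]
Both assertions follow from the definitions.
\end{proof}

\begin{lem}\label{lem: relation}
Let $(X\ni x,B)$ and $N$ be as in Lemma \ref{lem: constants}. Write $B=\sum_jb_jB_j$ with distinct prime divisors $B_j$, and assume that all $b_j\geq\gamma>0$. Let $E$ be a prime divisor over $X\ni x$ with $a(E,X,B)\leq N$. Then for every small $\Qq$-factorialization $Y$ of $X$, the numbers $n_j(Y):=N\mult_E(B_j)_Y$ are non-negative integers, and
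\[
N\,a(E,X,B)+\sum_jn_j(Y)\,b_j\in\Zz,\qquad\sum_jn_j(Y)\leq M:=\lceil N^3/\gamma\rceil.
\]
\end{lem}

\begin{proof}
By Lemma \ref{lem: constants}(1), the divisors $N(B_j)_Y$ and $NK_Y$ are Cartier near the center of $E$. So the $n_j(Y)$ are non-negative integers, and $N\,a(E,Y,0)$ is an integer. By \eqref{eq: crepant}, the latter equals $N\,a(E,X,B)+\sum_jn_j(Y)b_j$. Finally, Lemma \ref{lem: constants}(2) gives $\gamma\sum_jn_j(Y)\leq N\mult_EB_Y\leq N^3$.
\end{proof}

\section{Inversion of stability}

A single divisor over $X\ni x$ is enough to test whether a divisor is $\Rr$-Cartier near $x$. The argument is the classical one showing that flips increase discrepancies \cite[Lemma 3.38]{KM98}; compare also the description of numerically Cartier divisors in \cite[Section 5]{BdFFU15}.

\begin{lem}\label{lem: cartier}
Let $(X\ni x,B)$ be a klt germ and $E$ a prime divisor over $X\ni x$.
\begin{enumerate}
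\item Let $D$ be an $\Rr$-divisor supported in $\Supp B$. If $\mult_ED_Y$ takes the same value for all small $\Qq$-factorializations $Y$ of $X$, then $D$ is $\Rr$-Cartier near $x$.
\item For every component $P$ of $B$, there is a small $\Qq$-factorialization $Y$ of $X$ with $\mult_EP_Y>0$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Take a small $\Qq$-factorialization $Y$. For $0<t\ll1$, both $(Y,B_Y\pm tD_Y)$ are klt pairs, and $K_Y+B_Y\pm tD_Y\sim_{\Rr,X}\pm tD_Y$. Every divisor on $Y$ is big over $X$. By \cite[Theorem 1.2 and Corollary 3.9.2]{BCHM10}, the two pairs have $\Qq$-factorial good minimal models $Y^{\pm}$ over $X$. These are again small $\Qq$-factorializations of $X$, and $D_{Y^+}$ and $-D_{Y^-}$ are semi-ample over $X$.

Let $q_\pm\colon W\to Y^\pm$ be a common projective resolution on which $E$ is a divisor, let $g\colon W\to X$ be the induced morphism, and set
\[
F:=q_-^*D_{Y^-}-q_+^*D_{Y^+}.
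\]
Then $g_*F=0$ and $-F$ is nef over $X$, so $F\geq0$ by the negativity lemma \cite[Lemma 3.6.2]{BCHM10}. By assumption $E$ is not a component of $F$, so $\Supp F$ does not contain the connected projective fiber $g^{-1}(x)$. If $\Supp F$ met this fiber, some curve $C$ in the fiber would meet $\Supp F$ without lying in it. Then $F\cdot C>0$, which is impossible as $-F$ is nef over $X$. Hence $F=0$ after shrinking $X$ around $x$.

Now $D_{Y^+}$ is both nef and anti-nef over $X$, that is, numerically trivial over $X$. Since it is also semi-ample over $X$, its ample model is finite and birational over $X$, and so equals $X$. Thus $D_{Y^+}$ is $\Rr$-linearly equivalent to the pullback of an $\Rr$-Cartier $\Rr$-divisor on $X$. Pushing forward, we see that $D$ is $\Rr$-Cartier.

(2) Otherwise $\mult_EP_Y=0$ for all $Y$. By (1), $P$ is $\Rr$-Cartier, hence $\Qq$-Cartier, near $x$, and $\mult_EP=0$. This is absurd because $P$ contains $x$, the center of $E$.
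\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: limit}]
Let $N$ and $M$ be as in Lemmas \ref{lem: constants} and \ref{lem: relation}. For each $i$, choose a prime divisor $E_i$ over $X_i\ni x_i$ with $a_i:=a(E_i,X_i,B_i)\in(0,N]$. Pass to a subsequence along which $a_i$ converges to a number $a$.

\medskip

\noindent\textbf{Step 1.} We define $\Gamma_0$. For $\beta\in\Gamma^M$, let $\sigma(\beta)$ be the sum of its coordinates, and put
\[
S:=\{\beta\in\Gamma^M\mid Na+\sigma(\beta)\in\Zz\}.
\]
This set is finite. Indeed, $\sigma$ takes finitely many values on $S$, so otherwise there would be an infinite sequence of distinct elements of $S$ with the same sum. By the chain condition, it has a subsequence which is non-decreasing in every coordinate or non-increasing in every coordinate. But two comparable vectors with the same sum are equal.

Let $\Gamma_0$ consist of $0$ and all coordinates of elements of $S$. For $b\in\Gamma$, let $p(b)$ be an element of $\Gamma_0$ nearest to $b$. Write $B_i=\sum_jb_{i,j}B_{i,j}$, where the $B_{i,j}$ are the components of $B_i$, and define
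\[
\bar B_i:=\sum_jp(b_{i,j})B_{i,j},\qquad D_i:=\bar B_i-B_i.
\]

\noindent\textbf{Step 2.} We show that $\|D_i\|\to0$. For a small $\Qq$-factorialization $Y$ of $X_i$, list each $b_{i,j}$ exactly $N\mult_{E_i}(B_{i,j})_Y$ times. By Lemma \ref{lem: relation}, we may add zeros to this list to get a vector $\beta(i,Y)\in\Gamma^M$, and
\begin{equation}\label{eq: relation}
Na_i+\sigma(\beta(i,Y))\in\Zz.
\end{equation}
The set $\Gamma^M$ is compact and $a_i\to a$. So \eqref{eq: relation} shows that, for any choice of models $Y_i$, every subsequence of $\beta(i,Y_i)$ has a further subsequence converging to a point of $S$. Therefore $S\neq\emptyset$ and, in the maximum norm,
\[
\tau_i:=\sup_Y\ \dist(\beta(i,Y),S)\longrightarrow0.
\]
By Lemma \ref{lem: cartier}(2), each $b_{i,j}$ is a coordinate of $\beta(i,Y)$ for some $Y$. Hence $\|D_i\|\leq\tau_i$, which proves (1).

\medskip

\noindent\textbf{Step 3.} We show that $D_i$ is $\Rr$-Cartier near $x_i$. After discarding finitely many $i$, distinct elements of $\Gamma_0$ differ by more than $2\tau_i$, and
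\begin{equation}\label{eq: small}
M\tau_i+N|a_i-a|<1.
\end{equation}
Let $Y$ be any small $\Qq$-factorialization of $X_i$, put $\beta:=\beta(i,Y)$, and choose $s\in S$ within distance $\tau_i$ of $\beta$. Then $s$ is obtained by applying $p$ to each coordinate of $\beta$. Using $p(0)=0$, the definition of $S$ and \eqref{eq: relation}, we get
\[
N\mult_{E_i}(D_i)_Y=\sigma(s)-\sigma(\beta)\equiv N(a_i-a)\pmod{\Zz}.
\]
Since $|\sigma(s)-\sigma(\beta)|\leq M\tau_i$, the congruence is an equality by \eqref{eq: small}. Thus
\[
\mult_{E_i}(D_i)_Y=a_i-a
\]
for every $Y$. By Lemma \ref{lem: cartier}(1), $D_i$ is $\Rr$-Cartier near $x_i$.

Finally, $-\delta_iB_i\leq D_i\leq\delta_iB_i$ with $\delta_i:=\tau_i/\gamma\to0$. After discarding finitely many $i$ once more, Lemma \ref{lem: volume} gives (2) and (3).
\end{proof}

\section{Proof of the main theorems}

\begin{proof}[Proof of Theorem \ref{thm: main}]
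The closure of a DCC set is a DCC set, so we may assume that $\Gamma$ is closed and contains $0$ and $1$. Let $\gamma$ be its least positive element. Suppose that $(X_i\ni x_i,B_i)$ are $d$-dimensional klt germs with $B_i\in\Gamma$ whose local volumes $V_i$ strictly increase. We take $\epsilon:=V_1$. By Lemma \ref{lem: constants}(4), the $V_i$ converge to a real number $V$, and $V>V_i$ for all $i$.

Apply Theorem \ref{thm: limit}, and put $\bar V_i:=\nvol(X_i\ni x_i,\bar B_i)\in\Vol_{d,\Gamma_0}$. Then $\bar V_i\to V>0$, so $\bar V_i=V$ for $i\gg0$ by Theorem \ref{thm: finite}.

As $\Gamma$ satisfies the DCC and $\Gamma_0$ is finite, there is $\eta>0$ such that $\Gamma\cap(b,b+\eta)=\emptyset$ for all $b\in\Gamma_0$. Hence $\bar B_i\geq B_i$ as soon as $\|\bar B_i-B_i\|<\eta$. For $i\gg0$ we obtain $V=\bar V_i\leq V_i<V$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: mld}]
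Let $\gamma>0$ be a lower bound for the non-zero elements of $\Gamma$. By Lemma \ref{lem: constants}(3), we can apply Lemma \ref{lem: relation} to a divisor computing the mld. It gives $N\mld(X\ni x,B)=k-u$, where $u$ is a sum of at most $M$ elements of $\Gamma$ and $k$ is an integer in $[0,N^2+M]$. Such sums $u$ form a DCC set, and there are finitely many choices for $k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: inversion}]
Otherwise there are counterexamples $(X_i\ni x_i,B_i)$, $\Delta_i$ with $\|\Delta_i-B_i\|\to0$. We may assume that $0\in\Lambda$. Let $\Gamma$ be the union of $\Lambda$ and the coefficients of all the $B_i$. For every $\eta>0$, all but finitely many elements of $\Gamma$ lie in $\bigcup_{b\in\Lambda}(b-\eta,b]$. So $\Gamma$ is closed and satisfies the DCC, and Theorem \ref{thm: limit} applies. The coefficients of $\bar B_i$ and $\Delta_i$ lie in a fixed finite set, and $\|\bar B_i-\Delta_i\|\to0$. Thus $\Delta_i=\bar B_i$ for $i\gg0$, contrary to Theorem \ref{thm: limit}(2).
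\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: acc coefficients}]
We may assume that $\Gamma$ is closed and contains $0$. Suppose that the local volumes $V_i$ of $d$-dimensional klt germs $(X_i\ni x_i,B_i)$ with $B_i\in\Gamma$ strictly decrease to $V\geq\epsilon$. As in the proof of Theorem \ref{thm: main}, Theorems \ref{thm: limit} and \ref{thm: finite} give, along a subsequence, $\nvol(X_i\ni x_i,\bar B_i)=V$ for $i\gg0$. By the ACC, there is $\eta>0$ with $\Gamma\cap(b-\eta,b)=\emptyset$ for all $b\in\Gamma_0$. So $\bar B_i\leq B_i$ for $i\gg0$, and $V\geq V_i>V$, a contradiction.
\end{proof}

\section{Further discussions}

\begin{rem}
We never bound the number of components of $B_i$, nor the number of small $\Qq$-factorializations of $X_i$. On each model at most $M$ components contain the center of $E_i$, and every component does so on some model. The relations \eqref{eq: relation} for the different models all involve the same number $a_i$, which is why a single passage to a subsequence suffices.
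\end{rem}

\begin{rem}
Theorem \ref{thm: known}(4) serves only to provide the divisor $E$. A recent preprint of Landi states that $\mld(X\ni x,B)\leq\dim X$ with no assumption on the local volume \cite[Corollary 1.4]{Lan26}. That bound could replace Theorem \ref{thm: known}(4), leaving Theorem \ref{thm: finite} as the only input from \cite{XZ24}. We do not rely on it.
\end{rem}

\begin{rem}
The proof of Theorem \ref{thm: mld} follows a known principle: a bound for $a(E,Y,0)$, where $E$ computes the mld, yields the ACC for mlds when Cartier indices are bounded (cf.\ \cite{MN18}). For $\Qq$-Gorenstein germs with a lower bound on the local volume, such a bound is \cite[Theorem 1.6]{HLQ24}, and our estimate of $\mult_EB_Y$ in Lemma \ref{lem: relation} is obtained in the same way.
\end{rem}

\begin{thebibliography}{BdFFU15}

\bibitem[Bir21]{Bir21} C.~Birkar, \textit{Singularities of linear systems and boundedness of Fano varieties}, Ann. of Math. (2) \textbf{193} (2021), 347--405.

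\bibitem[BCHM10]{BCHM10} C.~Birkar, P.~Cascini, C.~D.~Hacon, and J.~M\textsuperscript{c}Kernan, \textit{Existence of minimal models for varieties of log general type}, J. Amer. Math. Soc. \textbf{23} (2010), 405--468.

\bibitem[BdFFU15]{BdFFU15} S.~Boucksom, T.~de Fernex, C.~Favre, and S.~Urbinati, \textit{Valuation spaces and multiplier ideals on singular varieties}, Recent advances in algebraic geometry, London Math. Soc. Lecture Note Ser. \textbf{417} (2015), 29--51.

\bibitem[HMX14]{HMX14} C.~D.~Hacon, J.~M\textsuperscript{c}Kernan, and C.~Xu, \textit{ACC for log canonical thresholds}, Ann. of Math. (2) \textbf{180} (2014), 523--571.

\bibitem[HLL22]{HLL22} J.~Han, J.~Liu, and Y.~Luo, \textit{ACC for minimal log discrepancies of terminal threefolds}, arXiv:2202.05287.

\bibitem[HLQ24]{HLQ24} J.~Han, J.~Liu, and L.~Qi, \textit{ACC for local volumes}, arXiv:2408.15090.

\bibitem[HLS19]{HLS19} J.~Han, J.~Liu, and V.~V.~Shokurov, \textit{ACC for minimal log discrepancies of exceptional singularities}, arXiv:1903.04338.

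\bibitem[HLQ23]{HLQ23} J.~Han, Y.~Liu, and L.~Qi, \textit{ACC for local volumes and boundedness of singularities}, J. Algebraic Geom. \textbf{32} (2023), 519--583.

\bibitem[JM12]{JM12} M.~Jonsson and M.~Musta\c{t}\u{a}, \textit{Valuations and asymptotic invariants for sequences of ideals}, Ann. Inst. Fourier (Grenoble) \textbf{62} (2012), 2145--2209.

\bibitem[KM98]{KM98} J.~Koll\'ar and S.~Mori, \textit{Birational geometry of algebraic varieties}, Cambridge Tracts in Math. \textbf{134}, Cambridge Univ. Press, 1998.

\bibitem[Lan26]{Lan26} A.~Landi, \textit{Minimal log discrepancies are lower semicontinuous and bounded}, arXiv:2611.30971.

\bibitem[Li18]{Li18} C.~Li, \textit{Minimizing normalized volumes of valuations}, Math. Z. \textbf{289} (2018), 491--513.

\bibitem[LLX20]{LLX20} C.~Li, Y.~Liu, and C.~Xu, \textit{A guided tour to normalized volume}, Geometric analysis, Progr. Math. \textbf{333} (2020), 167--219.

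\bibitem[LX19]{LX19} Y.~Liu and C.~Xu, \textit{K-stability of cubic threefolds}, Duke Math. J. \textbf{168} (2019), 2029--2073.

\bibitem[MN18]{MN18} M.~Musta\c{t}\u{a} and Y.~Nakamura, \textit{A boundedness conjecture for minimal log discrepancies on a fixed germ}, Local and global methods in algebraic geometry, Contemp. Math. \textbf{712} (2018), 287--306.

\bibitem[Nak16]{Nak16} Y.~Nakamura, \textit{On minimal log discrepancies on varieties with fixed Gorenstein index}, Michigan Math. J. \textbf{65} (2016), 165--187.

\bibitem[XZ21]{XZ21} C.~Xu and Z.~Zhuang, \textit{Uniqueness of the minimizer of the normalized volume function}, Camb. J. Math. \textbf{9} (2021), 149--176.

\bibitem[XZ22]{XZ22} C.~Xu and Z.~Zhuang, \textit{Stable degenerations of singularities}, arXiv:2205.10915.

\bibitem[XZ24]{XZ24} C.~Xu and Z.~Zhuang, \textit{Boundedness of log Fano cone singularities and discreteness of local volumes}, arXiv:2404.17134.

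\bibitem[Zhu24]{Zhu24} Z.~Zhuang, \textit{On boundedness of singularities and minimal log discrepancies of Koll\'ar components}, J. Algebraic Geom. \textbf{33} (2024), 521--565.

\end{thebibliography}

\end{document}
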